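\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}_{\mathrm{comp}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\pphi}{\varphi}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exact resonance expansions for quantum walks]{Exact resonance expansions for quantum walks with infinitely many scatterers}
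\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higuchi, Morioka and Segawa expanded the time evolution of a finitely perturbed quantum walk on $\Z$ in resonant states. We determine how far this identity extends to perturbations of infinite support. Suppose that the reflection amplitudes of the coins decay like $|x|^{-\gamma_\pm|x|}$ as $x\to\pm\infty$. The expansion holds for all such walks if and only if $1/\gamma_++1/\gamma_-\le1/2$. Beyond this threshold, the series can diverge under every ordering and grouping of the resonances. Such failures are exceptional: whenever the resolvent continues meromorphically to the punctured plane, the expansion holds for almost every value of a single coin.
\end{abstract}

\maketitle

\section{Introduction}
A resonance expansion usually describes a wave only asymptotically: finitely many resonances are kept, and the rest is an error term for large times. For quantum walks on $\Z$ with finitely many non-trivial coins, Higuchi, Morioka and Segawa \cite[Theorem 1]{HMS} proved that there is no error term at all. Their proof reduces the problem to the Jordan decomposition of a finite matrix. In this paper we remove the finiteness assumption. The results are presented in the next three subsections and compared with earlier work in Subsection~\ref{sec:background}.

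\subsection{Motivating example}
Write a state in $\cH:=l^2(\Z;\C^2)$ as $\psi={}^t(\psi^L,\psi^R)$. A sequence of unitary matrices $C(x)=(C_{jk}(x))_{j,k=1,2}$, called coins, defines the walk $U=SC$ by
\[
(C\psi)(x)=C(x)\psi(x),\qquad (S\psi)(x)={}^t\bigl(\psi^L(x+1),\psi^R(x-1)\bigr).
\]
These formulas also define $U$ on arbitrary maps $\Z\to\C^2$. As in \cite{HMS}, \emph{the diagonal entries of all coins are assumed to be non-zero}. The basic coins are
\begin{equation}\label{eq:coin}
C_\alpha=\begin{pmatrix}\rho&\alpha\\-\bar\alpha&\rho\end{pmatrix},\qquad |\alpha|<1,\quad \rho=\sqrt{1-|\alpha|^2}.
\end{equation}

Consider $C(x)=C_{\alpha_x}$ with $|\alpha_x|=\frac12(|x|!)^{-\gamma}$, where $\gamma>0$ and the phases are arbitrary. A walker can now return from any distance, so the reduction to a finite matrix is lost. For finitely supported $\psi$, the function $\sum_{n\ge0} z^nU^n\psi(x)$ is still meromorphic in $\C$, and its poles are reciprocals of resonances. But the Taylor coefficients of a meromorphic function need not be sums over its poles. The sum may diverge, and it may miss an entire function.

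For this example, our results say the following. If $\gamma\ge4$, then $U^n\psi(x)$ is the sum of its resonance series at every time and at every site, whatever the phases are. For every $\gamma>0$, the series converges absolutely to $U^n\psi(x)$ inside a light cone, for almost every choice of the coin at the origin. For every $\gamma<4$, however, some walk with the same rate of decay has a divergent series.

\subsection{Resonances and the exact expansion}
Let $\Hc$ be the space of finitely supported states, and put $R(\lambda):=(U-\lambda)^{-1}$ for $|\lambda|>1$.

\begin{definition}
We say that $U$ \emph{admits resonances} if $R(\lambda)\psi(x)$ extends meromorphically to $\C\setminus\{0\}$ for all $\psi\in\Hc$ and $x\in\Z$. The set of poles in $\C\setminus\{0\}$ is denoted by $\Res(U)$. For $\lambda\in\Res(U)$, put
\[
\Pi_\lambda\psi(x):=-\res_{\mu=\lambda}R(\mu)\psi(x),\qquad m(\lambda):=\operatorname{rank}\Pi_\lambda .
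\]
The resonance $\lambda$ is \emph{simple} if $m(\lambda)=1$.
\end{definition}

Resonances can accumulate only at $0$ (Subsection~\ref{sec:site}). We measure the decay of the coins on the two sides by
\[
\Phi_\pm(r):=\log\Bigl(r+\sum_{\pm x\ge0}|C_{12}(x)|\,r^{|x|}\Bigr)\qquad(r\ge1).
\]
The coins \emph{decay super-exponentially} if $\Phi_\pm(r)<\infty$ for all $r$. In that case $U$ admits resonances, and the range of $\Pi_\lambda$ is spanned by a Jordan chain $\pphi_{\lambda,1},\dots,\pphi_{\lambda,m(\lambda)}$ of $U$ (Proposition~\ref{prop:res}). These generalized resonant states are \emph{outgoing}, in the sense that $\pphi^L(x)$ and $\pphi^R(-x)$ decay faster than any exponential as $x\to+\infty$. Writing $\Pi_\lambda\psi=\sum_jc_{\lambda,j}\pphi_{\lambda,j}$, we have
\[
U^n\Pi_\lambda\psi=\sum_{j=1}^{m(\lambda)}c_{\lambda,j}\sum_{l=0}^{j-1}\binom nl\lambda^{n-l}\pphi_{\lambda,j-l}.
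\]

Suppose that some coin is not diagonal. Let $x^-\ge-\infty$ and $x^+\le+\infty$ be the infimum and the supremum of $\supp C_{12}$, and put $I:=[x^-,x^+]\cap\R$. We call $\psi^L(x)$ for $x\ge x^+$ and $\psi^R(x)$ for $x\le x^-$ the \emph{incoming components} of $\psi$. Let $n_\psi$ be the first time $n\ge0$ at which the incoming components of $U^n\psi$ vanish. Thus $n_\psi\le1+\max_{y\in\supp\psi}\dist(y,I)$.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{eq:H}
\liminf_{r\to\infty}\frac{\Phi_+(r)\,\Phi_-(r)}{\sqrt r\,\log r}=0 .
\end{equation}
Then there is a sequence $\e_k\downarrow0$, depending only on $U$, such that
\begin{equation}\label{eq:exp}
U^n\psi(x)=\lim_{k\to\infty}\sum_{\lambda\in\Res(U),\ |\lambda|>\e_k}U^n\Pi_\lambda\psi(x)
\end{equation}
for all $\psi\in\Hc$, $x\in\Z$ and $n\ge n_0:=n_\psi+\dist(x,I)$. For $k\ge k_0(\psi,x)$, the error of the $k$-th sum is at most $K\e_k^{\,n-n_0+1}\|\psi\|$, where $K$ depends only on $U$. If $I=\R$, then \eqref{eq:exp} holds for all $n\in\Z$ and $x\in\Z$.
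\end{theorem}

For a finite perturbation, $\Phi_\pm(r)=O(\log r)$ and the sum is finite. We then recover the expansion of $U^n\psi$ in \cite[Theorem 1]{HMS}. The decomposition of $\psi$ in that theorem also contains a transient part, attached to $\lambda=0$. The case $n=0$ of \eqref{eq:exp} shows that no such part is needed when $I=\R$.

For $0<\gamma_\pm<\infty$, let $\fD(\gamma_+,\gamma_-)$ be the class of walks with
\[
|C_{12}(x)|^{1/|x|}=O(|x|^{-\gamma_\pm})\qquad(x\to\pm\infty).
\]
The next theorem shows that Theorem~\ref{thm:main} covers exactly those classes in which the expansion always holds. It also shows that the zero in \eqref{eq:H} cannot be replaced by a small constant.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item If $1/\gamma_++1/\gamma_-\le1/2$, then every $U\in\fD(\gamma_+,\gamma_-)$ satisfies \eqref{eq:H}. If $1/\gamma_++1/\gamma_->1/2$, then there are $U\in\fD(\gamma_+,\gamma_-)$ and $\psi$ supported at $0$ such that
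\[
\Bigl\|\sum_{\lambda\in E_k}U^{2n}\Pi_\lambda\psi(0)\Bigr\|\to\infty\qquad(k\to\infty)
\]
for every $n\ge0$ and every increasing sequence of finite sets $E_k$ with union $\Res(U)$.
\item If $x^->-\infty$ and $|C_{12}(x)|^{1/x}=o(x^{-2})$ as $x\to+\infty$, then \eqref{eq:H} holds. For every $\eta>0$, there is a walk with $x^-=0$,
\[
\limsup_{x\to+\infty}x^2|C_{12}(x)|^{1/x}\le\eta,\qquad
\limsup_{r\to\infty}\frac{\Phi_+(r)\Phi_-(r)}{\sqrt r\log r}\le\eta,
\]
and a state $\psi$ supported at $0$, such that $\|\sum_{|\lambda|>\e}U^{2n}\Pi_\lambda\psi(0)\|\to\infty$ as $\e\to0$ for every $n\ge0$.
\end{enumerate}
\end{theorem}

Thus the critical decay is $|x|^{-4|x|}$ when both tails obey the same bound, and $x^{-2x}$ when there is only one tail. The grouping of terms in \eqref{eq:exp} is needed in general, however fast the coins decay (Remark~\ref{rem:brackets}).

If we discard a null set of values of one coin, no decay assumption is needed.

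\begin{theorem}\label{thm:generic}
Let $U$ admit resonances, and let $U_\alpha$ be obtained from $U$ by replacing $C(0)$ with $C_\alpha$. Then every $U_\alpha$ admits resonances. There is a sequence $\e_k\downarrow0$ such that the following statements hold for Lebesgue almost every $\alpha$ in the unit disc, where $\Pi_\lambda$ refers to $U_\alpha$.
\begin{enumerate}
\item All resonances of $U_\alpha$ are simple.
\item If $\supp\psi\subset[-s,s]$ and $n>|x|+s$, then
\[
U_\alpha^n\psi(x)=\lim_{k\to\infty}\sum_{\lambda\in\Res(U_\alpha),\ |\lambda|>\e_k}\lambda^n\,\Pi_\lambda\psi(x).
\]
\item If $U\in\fD(\gamma,\gamma)$ for some $\gamma>0$, this series converges absolutely for $n>|x|+s+2/\gamma$.
\end{enumerate}
\end{theorem}

\subsection{Long-time behavior}
An asymptotic expansion leaves open the possibility that a state excites no resonance and leaves every bounded set faster than exponentially. The exact expansion excludes this when both tails are infinite.

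\begin{corollary}\label{cor:decay}
Assume \eqref{eq:H} and $I=\R$, and let $\psi\in\Hc\setminus\{0\}$. Then $\Pi_\lambda\psi\ne0$ for infinitely many $\lambda$. At every site $x$,
\[
\limsup_{n\to\infty}\|U^n\psi(x)\|^{1/n}=\max\{|\lambda|;\ \Pi_\lambda\psi\neq0\}\in(0,1).
\]
\end{corollary}

\subsection{Background, motivation, and related works}\label{sec:background}
The closest work is \cite{HMS}, together with its predecessor \cite{HMS0}. It also proves that walks with only simple resonances are dense among finite perturbations; Theorem~\ref{thm:generic}\,(1) is an almost-everywhere version of this. Later papers treat resonances of finite rank perturbations in higher dimensions \cite{HiMo}, and resonance expansions of the scattering matrix on finite graphs with tails \cite{Hi,HIMSY}. For one-dimensional Schr\"odinger operators with compactly supported potentials, exact representations involving Gamow vectors are given in \cite{CH}. For asymptotic resonance expansions, see \cite{DyZw}. We know of no earlier decay threshold for the convergence of the resonance series of a quantum walk.

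Coined walks are unitarily equivalent to CMV matrices \cite{CGMV}. Jost solutions and resonances of half-line CMV matrices with super-exponentially decaying coefficients were studied in \cite{WeZi}. The relation between the rate of decay and the order of the Jost function is established in \cite{Zi}; see \cite{Ko} for Jacobi matrices, and \cite{Si} for asymptotic series of the coefficients themselves. Subsection~\ref{sec:jost} and Lemma~\ref{lem:realize} adapt this known material to our setting, in the language of the nonlinear Fourier transform \cite{TT}.

The proof of Theorem~\ref{thm:main} rests on one observation. On a circle where its Jost function is large, an infinite tail acts as a mirror with reflection coefficient of modulus at least one. With one tail, suitable circles come from the classical minimum modulus theory for order $1/2$. With two tails, two entire functions must be large on the same circles. When their orders add up to less than $1/2$, such circles exist by Barry's density theorem \cite{Ba}. We reach \eqref{eq:H}, and hence the endpoint, by Carleman's differential inequality (see \cite{Ha}).

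The multiplicatively periodic potentials used for Theorem~\ref{thm:sharp} are in the spirit of Kjellberg's examples \cite{Kj}. The proof of Theorem~\ref{thm:generic} uses the renewal equation for quantum walks \cite{BGVW}, an averaging over one parameter as in localization theory \cite{AM}, and a length estimate of the kind developed by Barsegyan \cite{Bs}.

\subsection{Plan of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:exp} and Corollary~\ref{cor:decay} in Section~\ref{sec:ltb}. Section~\ref{sec:div} contains the proof of Theorem~\ref{thm:sharp}, and Section~\ref{sec:gen} that of Theorem~\ref{thm:generic}. We use the notation
\[
z=\lambda^{-1},\qquad w=z^2,\qquad G(z)=(1-zU)^{-1}=-\lambda R(\lambda),
\]
as well as $F^*(w)=\overline{F(1/\bar w)}$ and $M(r,F)=\max_{|w|=r}|F(w)|$ for scalar functions $F$. The letter $K$ denotes positive constants that may change from line to line.

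\section{Proof of the resonance expansion}\label{sec:exp}

\subsection{Reduction to one site}\label{sec:site}
\begin{lemma}\label{lem:cyclic}
Every state supported in $[-s,s]$ has the form $\sum_{|j|\le s}U^j\psi_j$, with each $\psi_j$ supported at $0$.
\end{lemma}
\begin{proof}
Let $s\ge1$, and regard $v\in\C^2$ as a state at $0$. Up to non-zero factors independent of $v$, the values of $U^sv$ at $s$ and $-s$ are $(C(0)v)^R\,{}^t(0,1)$ and $(C(0)v)^L\,{}^t(1,0)$. Those of $U^{-s}v$ are $v^LC(s)^{-1}\,{}^t(1,0)$ and $v^RC(-s)^{-1}\,{}^t(0,1)$. As the diagonal entries of the coins are non-zero, $U^sv+U^{-s}v'$ can take any prescribed values at $\pm s$. Now use induction on $s$.
\end{proof}

Pairing with these states shows that a solution of $U\pphi=\lambda\pphi$, $\lambda\ne0$, is determined by its value at $0$. The same holds at any other site.

Let $G_0$ be the $2\times2$ block of $G(z)$ at the origin. It is a function of $w$, since returns take an even number of steps. For $j\in\Z$, the expression $(U^j-\lambda^j)R(\lambda)$ is a Laurent polynomial in $U$ and $\lambda$. By Lemma~\ref{lem:cyclic}, every matrix element of $R(\lambda)$ is therefore a combination of $1$ and the entries of $G_0$, with Laurent polynomial coefficients. So $U$ admits resonances if and only if $G_0$ extends meromorphically to $\C$. In that case $\lambda\in\Res(U)$ if and only if $\lambda^{-2}$ is a pole of $G_0$, and the poles of $R$ and $G_0$ have the same order. Moreover,
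\begin{equation}\label{eq:residue}
U^n\Pi_\lambda=\Pi_\lambda U^n=-\res_{\mu=\lambda}\mu^nR(\mu)\qquad(n\in\Z).
\end{equation}
Put $\cE_\e:=1-\sum_{|\lambda|>\e}\Pi_\lambda$. If no resonance has modulus $\e$, shrinking the contour in Cauchy's formula for $U^n$ gives
\begin{equation}\label{eq:contour}
U^n\cE_\e\psi(x)=-\frac1{2\pi i}\oint_{|\lambda|=\e}\lambda^nR(\lambda)\psi(x)\,d\lambda\qquad(n\ge0).
\end{equation}

\subsection{Jost solutions and resonant states}\label{sec:jost}
In the rest of this section, the coins decay super-exponentially. Conjugating $U$ by $\operatorname{diag}(e^{i\theta^L(x)},e^{i\theta^R(x)})$ multiplies $C_{11}(x)$ by $e^{i(\theta^L(x)-\theta^L(x-1))}$ and $C_{22}(x)$ by $e^{i(\theta^R(x)-\theta^R(x+1))}$, and it preserves $|C_{12}(x)|$. We may thus assume that $C(x)=C_{\alpha_x}$. Put $\rho_x=\sqrt{1-|\alpha_x|^2}$.

We say that the components $\pphi^R(x)$ and $\pphi^L(x-1)$ lie on the \emph{edge} $x$, and we write them as $z^x\xi_x$ and $z^{1-x}\eta_x$. The equation $zU\pphi=\pphi$ becomes
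\begin{equation}\label{eq:transfer}
\binom{\xi_x}{\eta_x}=T_x\binom{\xi_{x+1}}{\eta_{x+1}},\qquad
T_x=\frac1{\rho_x}\begin{pmatrix}1&\bar\alpha_xw^{-x}\\\alpha_xw^x&1\end{pmatrix}.
\end{equation}
The following products converge locally uniformly in $w\ne0$ and have determinant one:
\begin{gather*}
T_xT_{x+1}\cdots=\begin{pmatrix}a_x&b_x^*\\b_x&a_x^*\end{pmatrix},\qquad
\cdots T_{x-2}T_{x-1}=\begin{pmatrix}c_x&d_x\\d_x^*&c_x^*\end{pmatrix},\\
\cdots T_{-1}T_0T_1\cdots=\begin{pmatrix}A&B^*\\B&A^*\end{pmatrix}.
\end{gather*}
Thus $A=c_xa_x+d_xb_x$ and $B=d_x^*a_x+c_x^*b_x$. The determinant identities give
\begin{gather}
a_x=Ac_x^*-Bd_x,\qquad b_x=Bc_x-Ad_x^*,\label{eq:id1}\\
A^*a_x=c_x^*+Bb_x^*,\qquad A^*b_x=Ba_x^*-d_x^*,\qquad A^*c_x=a_x^*+B^*d_x^*.\label{eq:id2}
\end{gather}
The reflected walk has coefficients $\tilde\alpha_x=\overline{\alpha_{-x}}$. Transposing the products shows that
\begin{equation}\label{eq:reflect}
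(\tilde a_{1-x},\tilde b_{1-x})=(c_x,d_x),\qquad(\tilde A,\tilde B)=(A,B^*).
\end{equation}
With $\kappa_x=\prod_{y\ge x}\rho_y^{-1}$, multiplying out yields
\begin{align*}
a_x&=\kappa_x\sum_{j\ge0}\ \sum_{x\le x_1<\dots<x_{2j}}\bar\alpha_{x_1}\alpha_{x_2}\cdots\alpha_{x_{2j}}\,w^{x_{2j}-x_{2j-1}+\dots-x_1},\\
b_x&=\kappa_x\sum_{j\ge0}\ \sum_{x\le x_1<\dots<x_{2j+1}}\alpha_{x_1}\bar\alpha_{x_2}\cdots\alpha_{x_{2j+1}}\,w^{x_{2j+1}-x_{2j}+\dots+x_1}.
\end{align*}
Hence $a_x$ and $w^{-x}b_x$ are entire, with values $\kappa_x$ and $\kappa_x\alpha_x$ at $0$. By \eqref{eq:reflect}, $c_x$ and $w^{x-1}d_x$ are entire. So $A$ is entire, and $A(0)=\prod_y\rho_y^{-1}$. For $x\ge0$, each exponent above lies between $0$ and the largest summation index. It follows that $b_x$ decays super-exponentially as $x\to+\infty$, locally uniformly in $w$, and that
\begin{equation}\label{eq:growth}
|a_x|+|b_x|\le Ke^{\Phi_+(|w|)},\qquad |c_{1-x}|+|d_{1-x}|\le Ke^{\Phi_-(|w|)}\qquad(x\ge0,\ |w|\ge1).
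\end{equation}

Let $\pphi^+(\lambda)$ and $\pphi^-(\lambda)$ be the solutions of $U\pphi=\lambda\pphi$ with $(\xi_x,\eta_x)=(a_x,b_x)$ and $(\xi_x,\eta_x)=(-d_x,c_x)$, respectively. Their Wronskian in these coordinates is $A$. For $|\lambda|>1$, the solution $\pphi^\pm$ is square summable at $\pm\infty$.

\begin{proposition}\label{prop:res}
The function $A$ has no zero in $|w|\le1$, and $U$ admits resonances. The resonances are the zeros of $\lambda\mapsto A(\lambda^{-2})$, and $m(\lambda)$ is the order of the zero. The range of $\Pi_\lambda$ is spanned by the outgoing Jordan chain
\[
\pphi_{\lambda,j}=\frac{1}{(j-1)!}\,\partial_\lambda^{j-1}\pphi^+(\lambda)\qquad(1\le j\le m(\lambda)).
\]
\end{proposition}
\begin{proof}
On the unit circle, $|A|^2=1+|B|^2$. A zero with $0<|w|<1$ would give an eigenvalue of the unitary operator $U$ with $|\lambda|>1$. This proves the first claim.

Let $e_y^R$ and $e_y^L$ be the two basis vectors on the edge $y$. For $0<|z|<1$, the components on the edge $x$ satisfy
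\begin{equation}\label{eq:green}
Ge_y^R=\frac{z^{-y}}A\begin{cases}c_y\pphi^+&(x\ge y),\\ b_y\pphi^-&(x<y),\end{cases}\qquad
Ge_y^L=\frac{z^{y-1}}A\begin{cases}-d_y\pphi^+&(x>y),\\ a_y\pphi^-&(x\le y).\end{cases}
\end{equation}
Indeed, the right-hand sides belong to $\cH$. On the edge $y$, the branch used there minus the other branch equals $e^R_y$, respectively $e^L_y$. This is the jump required by $(1-zU)G=1$. Formula \eqref{eq:green} provides the meromorphic continuation.

By \eqref{eq:id1}, we have $\pphi^+\equiv B\pphi^-$, $b_y\equiv Bc_y$ and $a_y\equiv-Bd_y$ modulo holomorphic multiples of $A$. Hence, at each site,
\[
R(\lambda)\psi-\frac{\ell_\psi(\lambda)}{A(\lambda^{-2})}\,\pphi^+(\lambda)
\]
is holomorphic in $\lambda\ne0$, for a scalar holomorphic function $\ell_\psi$ independent of the site. Let $\lambda_0$ be a zero of order $m$. Then $\Pi_{\lambda_0}\psi$ is a combination of $\pphi_{\lambda_0,1},\dots,\pphi_{\lambda_0,m}$. Differentiating $(U-\lambda)\pphi^+=0$ shows that these maps form a Jordan chain. Since $(c_y,d_y)\ne(0,0)$, some $\psi$ has $\ell_\psi(\lambda_0)\neq0$, and for it the coefficient of $\pphi_{\lambda_0,m}$ is non-zero. The range of $\Pi_{\lambda_0}$ is $U$-invariant, so it is the whole span.

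The chain is outgoing at $+\infty$ by the decay of $b_x$ and Cauchy's estimates. The same argument applies at $-\infty$, because $\pphi^+-B\pphi^-$ vanishes to order $m$ at $\lambda_0$.
\end{proof}

\subsection{The tails as mirrors}
For integers $l<m$, let $\cK_{l,m}$ be the space of states on the edges $l+1,\dots,m$, and let $P_{l,m}$ be the orthogonal projection onto it. Put
\[
f_m:=w^{-m}b_m/a_m,\qquad g_l:=w^ld_{l+1}/c_{l+1}.
\]
By \eqref{eq:reflect}, $g_l$ is the function $f_{-l}$ of the reflected walk.

\begin{lemma}\label{lem:window}
On $\cK_{l,m}$ we have $P_{l,m}R(\lambda)P_{l,m}=(VD(w)-\lambda)^{-1}$. Here $V$ is a constant unitary matrix, and $D(w)$ is diagonal with entries $-g_l(w),1,\dots,1,f_m(w)$.
\end{lemma}
\begin{proof}
Let $\psi\in\cK_{l,m}$ and $u=G(z)\psi$ with $z\neq0$ small, so that $u=\psi+zUu$. The pairs $(u^R(x),z(Uu)^L(x-1))$, $x\ge m$, form a square summable solution of the homogeneous equation. As the Wronskian is constant, this solution is a multiple of $\pphi^+$. Therefore
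\begin{equation}\label{eq:mirror}
(Uu)^L(m-1)=f_m\,u^R(m),\qquad (Uu)^R(l+1)=-g_l\,u^L(l),
\end{equation}
where the second identity follows in the same way from $\pphi^-$. The other components of $P_{l,m}Uu$ are obtained unitarily from $u(l+1),\dots,u(m-1)$. Thus $P_{l,m}Uu=VDP_{l,m}u$, where $V$ is the walk with total reflection at $l$ and $m$. This proves the formula for large $\lambda$, and it persists by continuation.
\end{proof}

\begin{lemma}\label{lem:tail}
Assume that $x^+=+\infty$. Then $a_0$ is transcendental. If $r_k\to\infty$ and $|a_0|>r_k^k$ on $|w|=r_k$, then for each $m$ and all large $k$ the function $f_m$ is finite and satisfies $|f_m|\ge1$ on $|w|=r_k$.
\end{lemma}
\begin{proof}
If $b_m\equiv0$, then $\alpha_m=0$ and $b_{m+1}\equiv0$, and so on, contrary to $x^+=+\infty$. Thus $b_m^*$ is meromorphic at infinity and not identically zero. From $b_m=(a_ma_m^*-1)/b_m^*$ we obtain
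\begin{equation}\label{eq:ba}
|b_m|\le|w|^K(1+|a_m|)\qquad\text{for large }|w|.
\end{equation}
Suppose that $a_0$ is a polynomial. Then so is $b_0$, and by \eqref{eq:transfer} so are $a_x$ and $h_x:=w^{-x}b_x$ for all $x\ge0$. The identity $a_xa_x^*-1=h_xh_x^*$ gives $\deg a_x\le\deg h_x$. Since $\rho_xwh_{x+1}=h_x-\alpha_xa_x$, the degrees of the non-zero polynomials $h_x$ decrease strictly. This is impossible.

Next, $a_0$ is a combination of $a_m$ and $b_m$ with Laurent polynomial coefficients. By \eqref{eq:ba}, $|a_0|\le|w|^K(1+|a_m|)$ for large $|w|$. Hence $a_m\to\infty$ uniformly on the circles $|w|=r_k$. The conclusion follows from
\[
f_mf_m^*=1-\frac1{a_ma_m^*},
\]
because $a_m^*\to\kappa_m$ and $|f_m^*|\to|\alpha_m|<1$ as $w\to\infty$.
\end{proof}

\subsection{A minimum modulus lemma for two functions}
\begin{lemma}\label{lem:minmod}
Let $F_1,F_2$ be entire functions with
\[
\liminf_{r\to\infty}\frac{\log(r+M(r,F_1))\,\log(r+M(r,F_2))}{\sqrt r\log r}=0,
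\]
and let $N\ge0$. Consider the radii $r$ such that every transcendental $F_j$ satisfies $|F_j|>r^N$ on $|w|=r$. They form an unbounded open set.
\end{lemma}
\begin{proof}
Openness is clear. Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le0$ and $0<\chi(s)\le s$ for $s>0$. If $F_j$ is transcendental, put, for $t\ge0$,
\[
u_j(t,\theta)=\chi\bigl(\log|F_j(e^{t+i\theta})|-Nt-K\bigr),\qquad y_j(t)=\|u_j(t,\cdot)\|_{L^2(0,2\pi)},
\]
with $K>0$ so large that $y_j(0)=0$. The function $u_j$ is smooth, non-negative and subharmonic, and it is not identically zero. Where $y_j>0$, subharmonicity and integration by parts give
\[
y_jy_j''+(y_j')^2=\|\partial_tu_j\|^2+\langle u_j,\partial_t^2u_j\rangle\ge\|\partial_tu_j\|^2+\|\partial_\theta u_j\|^2 .
\]
Since $|y_j'|\le\|\partial_tu_j\|$, we get $y_jy_j''\ge\|\partial_\theta u_j\|^2$. In particular $y_j$ is convex, so $y_j(t)/t$ is non-decreasing and eventually positive. If moreover $u_j(t,\cdot)$ vanishes at some point, Wirtinger's inequality on an interval of length $2\pi$ gives $y_j''(t)\ge y_j(t)/4$. If $F_j$ is a polynomial, put $y_j(t)=t$.

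Suppose that the set of radii is bounded. Then for each large $t$ we have $y_j''(t)\ge y_j(t)/4$ for at least one $j$. The function $h=y_1y_2/t$ satisfies
\[
th''=y_1''y_2+y_1y_2''+2\Bigl(y_1'-\frac{y_1}t\Bigr)\Bigl(y_2'-\frac{y_2}t\Bigr)\ge\frac{y_1y_2}4 .
\]
So $h''\ge h/4$, $h>0$ and $h'\ge0$ on some interval $[t_0,\infty)$. Hence $h(t)\ge h(t_0)\cosh((t-t_0)/2)$. This contradicts the hypothesis, because $y_j(t)\le\sqrt{2\pi}\log(e^t+M(e^t,F_j))$.
\end{proof}

\subsection{Resonance expansion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:H} implies super-exponential decay. By \eqref{eq:growth}, Lemma~\ref{lem:minmod} applies to $a_0$ and $c_1$. Choose $r_k\uparrow\infty$ from its sets with $N=k$, in such a way that no resonance has modulus $\e_k:=r_k^{-1/2}$. Let $\beta>0$ be the minimum of $1$ and of those numbers $|\alpha_{x^\pm}|$ for which $x^\pm$ is finite.

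By \eqref{eq:residue}, we may replace $\psi$ with $U^{n_\psi}\psi$ and assume that $n_\psi=0$. Write $\psi=\psi'+\psi''$, where $\psi'$ lies on the edges $y$ with $x^-<y\le x^+$. The part $\psi''$ has only $R$-components to the right of $I$ and $L$-components to the left of $I$. It moves away freely, so $U^n\psi''(x)=0$ for $n\ge\dist(x,I)$. Also $R(\lambda)\psi''(x)$ is a polynomial in $\lambda^{-1}$, so all $\Pi_\lambda\psi''$ vanish. It remains to treat $\psi=\psi'$, with $x^-<x^+$.

For $n\ge0$, the state $U^n\psi$ has no incoming components. By the Neumann series and continuation, the same holds for $R(\lambda)\psi$, and hence for $U^n\cE_{\e_k}\psi$.

Let first $x\in I$. If $x^+$ is finite, take $m=x^+$; then $f_m=\alpha_m$. Otherwise take $m$ to the right of $x$ and of $\supp\psi$, and apply Lemma~\ref{lem:tail}. Choose $l$ symmetrically. In every case $|f_m|\ge\beta$ and $|g_l|\ge\beta$ on $|w|=r_k$ for large $k$. Lemma~\ref{lem:window} then gives, for large $k$,
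\[
\|P_{l,m}R(\lambda)P_{l,m}\|\le(\beta-\e_k)^{-1}\le2/\beta\qquad(|\lambda|=\e_k).
\]
Each component at $x$ either belongs to $\cK_{l,m}$ or is incoming. By \eqref{eq:contour},
\[
\|U^n\cE_{\e_k}\psi(x)\|\le2\beta^{-1}\e_k^{n+1}\|\psi\|\qquad(n\ge0).
\]
If $x=x^++j$ with $1\le j\le n$, the only component of $U^n\cE_{\e_k}\psi(x)$ that can be non-zero is
\[
(U^n\cE_{\e_k}\psi)^R(x)=\rho_{x^+}(U^{n-j}\cE_{\e_k}\psi)^R(x^+).
\]
This gives the stated bound to the right of $I$, and the left side is symmetric.

If $I=\R$, then $n_0=0$ and $\cE_{\e_k}\psi\to0$ at every site. For any $n\in\Z$, the value $U^n\pphi(x)$ depends on finitely many values of $\pphi$. The last assertion follows.
\end{proof}

\section{Proof of the long-time behavior}\label{sec:ltb}
\begin{proof}[Proof of Corollary~\ref{cor:decay}]
If only finitely many $\Pi_\lambda\psi$ were non-zero, Theorem~\ref{thm:main} would show that $\psi$ is their sum. Then $\psi\in\cH$ would be annihilated by a polynomial in $U$ whose roots lie in the open unit disc. Such a polynomial is invertible on $\cH$, so $\psi=0$.

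By \eqref{eq:residue}, the coefficient of $(\mu-\lambda)^{-j-1}$ in $R(\mu)\psi$ is $-(U-\lambda)^j\Pi_\lambda\psi$ for $j\ge0$. If $\Pi_\lambda\psi\ne0$, the last non-zero coefficient solves $U\pphi=\lambda\pphi$, and so it vanishes at no site. Thus, for every $x$, the poles of $\sum_nz^nU^n\psi(x)$ are exactly the points $1/\lambda$ with $\Pi_\lambda\psi\ne0$. The Cauchy--Hadamard formula completes the proof.
\end{proof}

\section{Divergent resonance series}\label{sec:div}
The positive statements of Theorem~\ref{thm:sharp} follow from the estimate
\begin{equation}\label{eq:envelope}
\sum_{x\ge1}(\kappa x^{-\gamma}r)^x\le\sup_{x>0}(2\kappa x^{-\gamma}r)^x=\exp\bigl(\gamma e^{-1}(2\kappa r)^{1/\gamma}\bigr)\qquad(\kappa>0).
\end{equation}
In part (1) it gives $\Phi_\pm(r)=O(r^{1/\gamma_\pm})$. In part (2) it gives $\Phi_+(r)=o(\sqrt r)$, while $\Phi_-(r)=O(\log r)$. The rest of this section constructs the examples.

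\subsection{Walks with prescribed resonances}
\begin{lemma}\label{lem:realize}
Let $A$ be entire, with $A(0)>0$, $|A|>1$ on $|w|\le1$, and $\log M(r,A)=O(r^\sigma)$ for some $0<\sigma<1$. Divide the zeros $\zeta$ of $AA^*-1$ in $|w|>1$, counted with multiplicity, into two families. Let $p$ and $q$ be the products $\prod(1-w/\zeta)$ over these families. Then $\log M(r,p)=O(r^\sigma)$. There is a super-exponentially decaying sequence $(\alpha_x)$ whose functions in Subsection~\ref{sec:jost} are $A$ and $B=\kappa pq^*$, for a constant $\kappa>0$. It satisfies
\begin{equation}\label{eq:alpha}
|\alpha_x|\le Kr^{-x}M(r,p),\qquad|\alpha_{-x}|\le Kr^{-x}M(r,q)\qquad(x\ge0,\ r\ge1).
\end{equation}
\end{lemma}
\begin{proof}
By Jensen's formula, $AA^*-1$ has $O(r^\sigma)$ zeros in $1<|w|<r$. So the products converge and are bounded by $\exp O(r^\sigma)$. The quotient $(AA^*-1)/(pqp^*q^*)$ is holomorphic and zero-free in $\C\setminus\{0\}$, and positive on the unit circle. It therefore equals $e^h$ with $h=h^*$ holomorphic in $\C\setminus\{0\}$. By Jensen's formula for $pq$, the mean of $(\re h)^+$ over $|w|=r$ is $O(r^\sigma)$. Hence $h$ is constant, and $AA^*=1+BB^*$ with $B=\kappa pq^*$.

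We next prove an estimate for an arbitrary finitely supported sequence, with its own functions $A$ and $B$. Norms are taken on the unit circle with normalized measure, and $[F]_{\ge x}$ is the part of the Fourier series of $F$ with exponents at least $x$. The exponents of $a_x^*$ and $1/A^*$ are non-positive, and those of $d_x^*$ are less than $x$. By \eqref{eq:id2},
\[
b_x=[Ba_x^*/A^*]_{\ge x}=\bigl[[B]_{\ge x}\,a_x^*/A^*\bigr]_{\ge x}.
\]
The first equality gives $\|a_x\|_2^2-1=\|b_x\|_2^2\le(1-\|A\|_\infty^{-2})\|a_x\|_2^2$, that is, $\|a_x\|_2\le\|A\|_\infty$. The coefficient of $w^x$ in $b_x$ is $\kappa_x\alpha_x$. So the second equality and \eqref{eq:reflect} give
\begin{equation}\label{eq:apriori}
|\alpha_x|\le\|A\|_\infty\|[B]_{\ge x}\|_2,\qquad|\alpha_{-x}|\le\|A\|_\infty\|[B^*]_{\ge x}\|_2 .
\end{equation}
Note also that $\rho_x^{-1}\le A(0)\le\|A\|_\infty=(1+\|B\|_\infty^2)^{1/2}$.

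Every Laurent polynomial is the function $B$ of a finitely supported sequence in the unit disc \cite[Lecture 1, Theorem 1]{TT}. Apply this to the symmetric partial sums of the Laurent series of $\kappa pq^*$. By the preceding bounds, the resulting sequences stay in a compact subset of the disc and have a common super-exponentially decaying majorant. A subsequence converges in $l^1$, and its products converge uniformly on the unit circle. The limit thus has $B=\kappa pq^*$. Its function $A$ is the given one, since both are zero-free in the closed disc, positive at $0$, and of equal modulus on the circle. Finally, \eqref{eq:apriori} passes to the limit, and Parseval's identity on $|w|=r$ turns it into \eqref{eq:alpha}.
\end{proof}

\subsection{Two auxiliary lemmas}
A \emph{block} on $[\xi,\xi']\subset(0,\infty)$ is a polynomial $P$ with $P(0)=1$ whose zeros lie in $[\xi,\xi']$ and include both endpoints and an interior point. Its \emph{gaps} are the open intervals between consecutive distinct zeros. For $0<\sigma<1$ and $\Theta>\xi'/\xi$, put
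\[
u_{P,\sigma}(w):=\sum_{k\in\Z}\Theta^{\sigma k}\log|P(\Theta^{-k}w)|\qquad(w\ne0).
\]
This function is harmonic except at the points $\Theta^k\zeta$ with $P(\zeta)=0$, where it tends to $-\infty$. Between consecutive singular points of the positive axis, its second derivative along the axis is negative. So it has a unique maximum point $s$ in each gap. By symmetry in the real axis, $s$ is a critical point in the plane. We call $s$ the \emph{saddle} of the gap and $-u_{P,\sigma}(s)$ its \emph{depth}. Since all zeros are positive,
\begin{equation}\label{eq:minaxis}
u_{P,\sigma}(re^{i\theta})>u_{P,\sigma}(r)\qquad(r>0,\ 0<|\theta|\le\pi).
\end{equation}

\begin{lemma}\label{lem:block}
Let $0<\vartheta<\min(1,2\sigma)$, and let $\Theta$ be large in terms of $\sigma$ and $\vartheta$. Then every interval with $1<\xi'/\xi\le\Theta^\vartheta$ carries a block $P$ such that $u_{P,\sigma}<0$ on $[\xi,\xi']$.
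\end{lemma}
\begin{proof}
By scaling, let $\xi=1$. Let $t(w)$ be the increasing affine map of $[1,\xi']$ onto $[-1,1]$. Then $|t(0)|=\cosh g$, where
\[
g=\log\frac{\sqrt{\xi'}+1}{\sqrt{\xi'}-1}\ge2\Theta^{-\vartheta/2}.
\]
With the Chebyshev polynomial $\mathrm{Ch}_m(t)=\cos(m\arccos t)$, put $P=(\mathrm{Ch}_m(t(w))^2-1)/\sinh^2(mg)$. This is a block of degree $2m$. For large $m$, we have $\log|P|\le-2m\Theta^{-\vartheta/2}$ on $[1,\xi']$. For $w$ in this interval and $j\ge1$, estimating each linear factor gives $|P(\Theta^{-j}w)|<1$ and $|P(\Theta^jw)|\le\Theta^{2m(j+1)}$. Hence
\[
\frac{u_{P,\sigma}(w)}{2m}\le-\Theta^{-\vartheta/2}+\log\Theta\sum_{j\ge1}(j+1)\Theta^{-\sigma j},
\]
which is negative for large $\Theta$.
\end{proof}

The second lemma is a form of the saddle point method.

\begin{lemma}\label{lem:saddle}
Let $H_k$ be continuous on $[-\pi,\pi]$ and holomorphic in a fixed disc centered at $0$, and let $\nu_k\to\infty$. Suppose that $\nu_k^{-1}\log|H_k|$ converges uniformly in the disc to a harmonic function $h$, with $\nabla h(0)=0$ and with negative second derivative at $0$ along the real axis. Suppose also that
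\[
\limsup_{k\to\infty}\nu_k^{-1}\log\max_{\delta\le|\theta|\le\pi}|H_k(\theta)|<h(0)\qquad(0<\delta<\pi).
\]
Then $\nu_k^{-1}\log|\int_{-\pi}^\pi H_k\,d\theta|\to h(0)$.
\end{lemma}
\begin{proof}
After multiplication by unimodular constants, $H_k=e^{\nu_k\phi_k}$ near $0$, where $\phi_k\to\phi$ and $\re\phi=h$. Here $\phi'(0)=0$ and $\re\phi''(0)<0$. By Hurwitz's theorem, $\phi_k$ has a critical point $\theta_k\to0$. Fix small $\delta,c>0$ such that $\re(\phi_k(\theta_k+t)-\phi_k(\theta_k))\le-ct^2$ for $-\delta\le t\le\delta$ and large $k$. Replace $[-\delta,\delta]$ by $\theta_k+[-\delta,\delta]$ and two short connecting segments. By dominated convergence, the translated segment contributes
\[
e^{\nu_k\phi_k(\theta_k)}\nu_k^{-1/2}\Bigl(\int_\R e^{\phi''(0)t^2/2}\,dt+o(1)\Bigr),
\]
and this Gaussian integral is non-zero. The rest of the path contributes $O(e^{\nu_k(h(0)-c')})$ for some $c'>0$.
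\end{proof}

\subsection{Two infinite tails}
We arrange that the integral in \eqref{eq:contour} is large on every circle between resonances. This is caused alternately by the smallness of $A$ and of $B^*$. We also make these integrals so different in size that they cannot cancel.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(1)]
Let $1/\gamma_++1/\gamma_->1/2$. By reflection, assume that $\gamma_+\le\gamma_-$. Choose rational numbers $\sigma_\pm$ and a number $\vartheta\in(0,1)$ with
\[
0<\sigma_-<\sigma_+<\tfrac12,\qquad\sigma_\pm<1/\gamma_\pm,\qquad1-2\sigma_-<\vartheta<2\sigma_+ .
\]
Take $\Theta$ large and such that $N_\pm:=\Theta^{\sigma_\pm}$ are integer powers of $2$.

\smallskip\noindent\emph{Step 1: two blocks.}
Lemma~\ref{lem:block} gives a block $P$ on $[1,\Theta^\vartheta]$ with $u:=u_{P,\sigma_+}<0$ on this interval. This inequality survives small displacements of the distinct interior zeros, with their multiplicities fixed. By the implicit function theorem, the depths are real analytic on the connected set of all ordered positions of these zeros. If one gap is collapsed by moving one of its endpoints, its depth tends to $+\infty$ while the other depths stay bounded. Hence, after a generic small displacement, no two gaps have depths whose ratio lies in $2^{\Z}$.

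The formula $\int_0^\infty t^{-\sigma-1}\log|1-t|\,dt=(\pi/\sigma)\cot\pi\sigma$ gives
\[
\int_1^\Theta u(t)\,t^{-\sigma_+-1}dt=\int_0^\infty t^{-\sigma_+-1}\log|P(t)|\,dt>0 .
\]
By concavity, $\{t\in[1,\Theta];\ u(t)>0\}$ is therefore an interval $(\xi,\xi')$ with $\Theta^\vartheta<\xi<\xi'<\Theta$. As $\xi'/\xi<\Theta^{1-\vartheta}$, Lemma~\ref{lem:block} gives a block $Q$ on $[\xi,\xi']$ with $v:=u_{Q,\sigma_-}<0$ there. We displace its interior zeros slightly so that, in addition,
\begin{itemize}
\item[(a)] no two of the gaps of $P$ and $Q$ have depths whose ratio lies in $2^\Z$;
\item[(b)] $v(s)\ne0$ at the saddle $s$ of each gap of $P$.
\end{itemize}
Condition (a) is generic for the same reason as before. So is (b): as a function of one zero $\zeta$ of $Q$, the value $v(s)$ is real analytic on $(s,\Theta s)\supset[\xi,\xi']$ and tends to $-\infty$ as $\zeta\to s$.

\smallskip\noindent\emph{Step 2: the walk.}
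Let $Q_0$ be $Q$ with the factors $1-w/\xi$ and $1-w/\xi'$ removed. Put
\[
A(w):=K\prod_{k\ge1}P(\Theta^{-k}w)^{N_+^k}\,Q_0(\Theta^{-k}w)^{N_-^k},
\]
with $K$ so large that $|A|>1$ on the closed unit disc. This product has $O(r^{\sigma_+})$ zeros in $|w|<r$, so $\log M(r,A)=O(r^{\sigma_+})$. Let $\Omega$ be the complement in $\C\setminus\{0\}$ of the points $\Theta^k\zeta$ with $k\in\Z$ and $P(\zeta)Q(\zeta)=0$. Since $N_-<N_+$, shifting the index gives
\begin{equation}\label{eq:limA}
N_+^{-k}\log|A(\Theta^kw)|\to u(w)\qquad\text{locally uniformly in }\Omega .
\end{equation}

Let $\zeta$ be a zero of $Q$ of multiplicity $m$, and let $D$ be a small disc centered at $\zeta$. We claim that $AA^*-1$ has at least $mN_-^k$ zeros in $\Theta^kD$ for large $k$. If $\zeta\in(\xi,\xi')$, then $u>0$ on $\overline D$, and the claim follows from \eqref{eq:limA} and Rouch\'e's theorem. If $\zeta\in\{\xi,\xi'\}$, then $u(\zeta)=0$. In this case write $(AA^*)(\Theta^kw)=\exp(N_+^k\phi_k(w))$ on $D$, with $|\im\phi_k(\zeta)|\le\pi N_+^{-k}$. The functions $\phi_k$ converge to a non-constant holomorphic function with real part $u$, which vanishes at $\zeta$. So $\phi_k(D)$ contains a fixed disc centered at $0$ for large $k$. That disc contains at least $cN_+^k$ points of $2\pi iN_+^{-k}\Z$, with $c>0$. This proves the claim, with a surplus at the endpoints.

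By a diagonal argument, there are $\delta_k\to0$ for which we can select $mN_-^k$ zeros of $AA^*-1$ in $\Theta^k\{|w-\zeta|<\delta_k\}$, for every $\zeta$ and all large $k$. Let $q$ be the product over the selected zeros, and $p$ the product over the remaining zeros in $|w|>1$. Both families are infinite, and $\log M(r,q)=O(r^{\sigma_-})$. Let $U$ be the walk of Lemma~\ref{lem:realize}. Taking $r=x^{1/\sigma_\pm}$ in \eqref{eq:alpha} shows that $U\in\fD(\gamma_+,\gamma_-)$.

Since $B^*=\kappa p^*q$ and $p^*(\infty)=1$, we also have
\begin{equation}\label{eq:limB}
N_-^{-k}\log|B^*(\Theta^kw)|\to v(w)\qquad\text{locally uniformly in }\Omega .
\end{equation}
Indeed, for fixed $i$, the contribution of the zeros selected at stage $k+i$ tends to $N_-^i\log|Q(\Theta^{-i}w)|$. Uniformly in large $k$, it is $O((1+|i|)N_-^i)$ for $i\le0$ and $O((N_-/\Theta)^i)$ for $i>0$.

\smallskip\noindent\emph{Step 3: the contour integrals.}
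Take $\psi=e_0^R$, and omit the index $0$ from $a_0,b_0,c_0,d_0$. By \eqref{eq:green} and \eqref{eq:id2},
\begin{equation}\label{eq:F}
F(w):=(G\psi)^R(0)=\frac{ac}A=\frac{(c^*+Bb^*)(a^*+B^*d^*)}{(A^*)^2A}.
\end{equation}
The functions $a^*,b^*,c^*,d^*,A^*$ are holomorphic at infinity, and none of them vanishes identically. For $b^*$ and $d^*$, note that $b\equiv0$ would give $B=d^*$ and $d\equiv0$ would give $B^*=b^*$, whereas the zeros of both $B$ and $B^*$ accumulate at infinity. So the logarithm of the modulus of each of these five functions at $\Theta^kw$ is $O(k)$, locally uniformly in $w\neq0$.

Fix $n\ge0$. Let $w_1<w_2<\cdots$ be the distinct zeros of $A$, let $w_0=0$, and put
\[
S_j:=\frac1{2\pi i}\oint_{|w|=r}F(w)\,w^{-n-1}dw\qquad(w_j<r<w_{j+1}).
\]
For $j\ge1$, the interval $(w_j,w_{j+1})$ contains exactly one dilate, by some $\Theta^k$, of a gap of $P$ or $Q$. Let $s$ be the saddle of that gap and $h>0$ its depth. We claim that, as $j\to\infty$,
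\begin{equation}\label{eq:flux}
\log|S_j|=(1+o(1))\,hN_\pm^k,
\end{equation}
with the sign $+$ for a gap of $P$ and $-$ for a gap of $Q$. We apply Lemma~\ref{lem:saddle} to $F(w)w^{-n}$ on the circle $w=\Theta^kse^{i\theta}$. In the two cases below, the functions in \eqref{eq:F} are evaluated at $\Theta^k\omega$, and $u,v$ are evaluated at $\omega$.

Suppose that the gap belongs to $P$. For $\omega$ near $s$, we have $A\to0$ by \eqref{eq:limA}, and so $BB^*\to-1$. By (b) and \eqref{eq:limB}, both $\log|B|$ and $\log|B^*|$ have absolute value comparable to $N_-^k$ there. In each factor of the numerator of \eqref{eq:F}, one term therefore dominates, and the logarithm of its modulus is $O(N_-^k)$. Hence $N_+^{-k}\log|F|\to-u$ uniformly near $s$. On the whole circle $|\omega|=s$, the identity $B=(AA^*-1)/B^*$ gives $|F|\le e^{O(N_-^k)}(1+|A|^{-1})$. Thus $N_+^{-k}\log|F|\le\max(0,-u)+o(1)$ there.

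Suppose that the gap belongs to $Q$. Then $u(s)>0$, so $u>0$ near the whole circle $|\omega|=s$ by \eqref{eq:minaxis}. There $B=(1+o(1))AA^*/B^*$, and $\log|B|$ is positive and comparable to $N_+^k$. Consequently,
\[
F=(1+o(1))\,\frac{b^*}{A^*}\Bigl(\frac{a^*}{B^*}+d^*\Bigr).
\]
Since $v(s)<0$, we get $N_-^{-k}\log|F|\to-v$ uniformly near $s$. On the whole circle, $N_-^{-k}\log|F|\le\max(0,-v)+o(1)$.

In both cases, \eqref{eq:minaxis} and $h>0$ give the remaining hypothesis of Lemma~\ref{lem:saddle}. This proves \eqref{eq:flux}.

\smallskip\noindent\emph{Step 4: absence of cancellation.}
By (a), the numbers $\log_2(hN_\pm^k)$ belonging to different indices $j$ are uniformly separated. So $|S_j|\to\infty$, and for distinct large $i,j$ the larger of $|S_i|,|S_j|$ is at least ten times the smaller.

By \eqref{eq:residue}, each of the two resonances $\lambda=\pm w_j^{-1/2}$ satisfies
\[
(U^{2n}\Pi_\lambda\psi)^R(0)=-\tfrac12\res_{w=w_j}F(w)w^{-n-1}=\tfrac12(S_{j-1}-S_j).
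\]
Let $E\subset\Res(U)$ be a finite set containing $\pm w_j^{-1/2}$ for all $j\le J$. Let $2\tau_j\in\{0,1,2\}$ be the number of the points $\pm w_j^{-1/2}$ in $E$. Then
\[
\sum_{\lambda\in E}(U^{2n}\Pi_\lambda\psi)^R(0)=S_0+\sum_{j\ge J}(\tau_{j+1}-\tau_j)S_j .
\]
The last sum is finite and has a non-zero coefficient, since $\tau_J=1$. All its non-zero coefficients have modulus $\frac12$ or $1$. For large $J$, its modulus is thus at least $(\frac12-\frac19)\min_{j\ge J}|S_j|$. This tends to infinity with $J$.
\end{proof}

\subsection{One infinite tail}
Take $q=1$ in Lemma~\ref{lem:realize}. By \eqref{eq:alpha}, $\alpha_x=0$ for $x<0$. So $(a_0,b_0)=(A,B)$, and $\alpha_0\ne0$ because $B(0)=\kappa$. The function $B^*$ has no zero in $|w|\ge1$ and tends to $\kappa$ at infinity. From $B=(AA^*-1)/B^*$ we get
\begin{equation}\label{eq:oneside}
|\alpha_x|\le Kr^{-x}M(r,A)\qquad(x\ge0,\ r\ge1).
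\end{equation}
For $\psi=e_0^R$, formula \eqref{eq:green} gives $(G\psi)^L(0)=b_1/A=\rho_0^{-1}(B/A-\alpha_0)$. At a simple zero $w=\lambda^{-2}$ of $A$ we have $BB^*=-1$, and hence
\begin{equation}\label{eq:term}
(U^{2n}\Pi_\lambda\psi)^L(0)=\frac{w^{-n-1}}{2\rho_0B^*(w)A'(w)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(2)]
For $0<\delta<1/2$ and a large constant $K$, put
\[
H(\zeta)=\prod_{l\ge1}(1-4^{-l}\zeta^2),\qquad A(w)=K\,\frac{\sin\pi\zeta}{\pi\zeta H(\zeta)}\quad\text{with }\zeta=\delta\sqrt w .
\]
The zeros of $A$ are the points $j^2/\delta^2$ with $j\ge1$, $j\notin\{2,4,8,\dots\}$. The product formula for the sine gives $M(r,A)\le Ke^{\pi\delta\sqrt r}$. By \eqref{eq:oneside}, $|\alpha_x|\le K(e\pi\delta/2x)^{2x}$ for $x\ge1$, and $\Phi_+(r)\le\pi\delta\sqrt{2r}+O(1)$. Also $\Phi_-(r)\sim\log r$. So both upper limits in the statement are at most $\eta$ if $\delta$ is small.

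By \eqref{eq:term}, the $L$-components of the partial sums in question are a fixed non-zero multiple of the sums $\sum_{j=1}^J(-1)^jW(j)$, where
\[
W(\zeta):=\zeta^{-2n}H(\zeta)/B^*(\zeta^2/\delta^2).
\]
This function is holomorphic and of subexponential growth in $\re\zeta\ge1/2$. With $t=J+\frac12$, the residue theorem gives
\[
\sum_{j=1}^J(-1)^jW(j)=\frac{(-1)^J}2\int_\R\frac{W(t+iy)}{\cosh\pi y}\,dy+\text{const}.
\]
Let $\zeta_0$ be the zero of $H$ nearest to $t$. It is real, and $|t-\zeta_0|\ge1/2$. The other zeros satisfy $\sum|t-\zeta|^{-1}=O(t^{-1}\log t)$. Therefore
\[
\frac{W(t+iy)}{W(t)}=\Bigl(1+\frac{iy}{t-\zeta_0}\Bigr)W_t(y),
\]
where $W_t(y)\to1$ as $t\to\infty$, and $|W_t(y)|\le2e^{|y|}$ for large $t$. Since $y/\cosh\pi y$ is odd, dominated convergence shows that the integral is $(1+o(1))W(t)$.

It remains to see that $|H(t)|$ grows faster than any power of $t$. The factors with $2^l\ge2t$ have a product bounded below. The at most two factors with $t/2<2^l<2t$ have modulus at least $1/(4t)$. All other factors have modulus at least $3$, and each fixed one grows like $t^2$. Hence $|W(t)|\to\infty$.
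\end{proof}

\begin{remark}\label{rem:brackets}
Let $(\omega_x)_{x\ge1}$ be any positive sequence. Choose $r_j\ge1/\min(\omega_{2j-1},\omega_{2j})$ with $r_1\ge4$ and $r_{j+1}\ge4r_j$. Put $r_j'=r_j+r_j^{-3j}$ and $A=K\prod_j(1-w/r_j)(1-w/r_j')$. Then $M(r_j,A)=O(r_j^{2j-2})$, so \eqref{eq:oneside} gives $\alpha_x=O(\omega_x)$. On the other hand, $A'(r_j)=O(r_j^{-j})$, so the terms \eqref{eq:term} are unbounded for every $n$. Thus no rate of decay allows us to dispense with the grouping in Theorem~\ref{thm:main}.
\end{remark}

\section{Generic simplicity and generic convergence}\label{sec:gen}

\subsection{Dependence on one coin}
Cut each path from $0$ to $0$ at its visits to the origin. An excursion that starts to the right returns as an $L$-component, and one that starts to the left returns as an $R$-component. Summing over paths gives, for small $w$, the renewal equation
\[
G_0=\left(I_2-\begin{pmatrix}0&f\\-g&0\end{pmatrix}C(0)\right)^{-1}.
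\]
Here $f$ and $g$ are power series in $w$ which vanish at $0$ and do not depend on $C(0)$. If $U$ admits resonances, solving this equation for $f$ and $g$ shows that they are meromorphic in $\C$. By Subsection~\ref{sec:site}, every $U_\alpha$ then admits resonances.

Write $f=b/a$ and $g=d/c$, each as a quotient of entire functions without common zeros. Put
\begin{gather*}
X_0=ca,\qquad X_1=cb,\qquad X_2=da,\qquad X_3=db,\\
Y_1=X_1+X_2,\qquad Y_2=i(X_2-X_1).
\end{gather*}
The functions $X_0,\dots,X_3$ have no common zero, and $X_0X_3=X_1X_2$. For the walk $U_\alpha$ with $\alpha=t_1+it_2$, we obtain
\begin{equation}\label{eq:G0}
G_0=\frac1\Delta\begin{pmatrix}X_0+\alpha X_2&\rho X_1\\-\rho X_2&X_0+\bar\alpha X_1\end{pmatrix},\qquad
\Delta=X_0+X_3+t_1Y_1+t_2Y_2 .
\end{equation}
Note that $\Delta(0)=X_0(0)\ne0$.

We divide the $w$-plane into three sets which do not depend on $\alpha$. Let $\Gamma_0$ be the set where $|X_1|+|X_2|\le|X_0|/2$. Let $\Gamma_1$ be the part of its complement where $|Y_1|\ge|Y_2|$, and let $\Gamma_2$ be the rest. For $j=0,1,2$, we have
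\begin{equation}\label{eq:regions}
\begin{aligned}
&\Delta\ne0\ \text{ and }\ |X_j|\le3|\Delta|&&\text{on }\Gamma_0,\\
&Y_l\ne0\ \text{ and }\ |X_j|\le4|Y_l|&&\text{on }\Gamma_l\quad(l=1,2).
\end{aligned}
\end{equation}
Indeed, at a point of $\Gamma_0$ with $X_0\ne0$, we have $|X_3|\le|X_0|/16$ and so $|\Delta|\ge\frac7{16}|X_0|$. At a point of $\Gamma_0$ with $X_0=0$, we have $X_1=X_2=0$ and $\Delta=X_3\ne0$. On $\Gamma_l$, we have $|X_1|,|X_2|\le|Y_l|$ and $|X_0|<2(|X_1|+|X_2|)$.

If $Y_1\not\equiv0$ and $t_2$ is fixed, we write
\begin{equation}\label{eq:Psi}
\Delta=Y_1\cdot(t_1-\Psi),\qquad\Psi:=-(X_0+X_3+t_2Y_2)/Y_1 .
\end{equation}
The meromorphic function $\Psi$ does not depend on $t_1$. If $Y_1\equiv0$, then $\Gamma_1$ is empty. Every argument below for $\Gamma_1$ applies to $\Gamma_2$ after exchanging $(t_1,Y_1)$ with $(t_2,Y_2)$.

\subsection{Two classical estimates}
\begin{lemma}\label{lem:weak}
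There is an absolute constant $K$ such that, for every finite complex measure $\mu$ on $\C$ and every $T>0$,
\[
\Bigl|\Bigl\{t\in\R\setminus\supp\mu;\ \Bigl|\int\frac{d\mu(\zeta)}{t-\zeta}\Bigr|>T\Bigr\}\Bigr|\le\frac{K\|\mu\|}T .
\]
\end{lemma}
\begin{proof}
Kolmogorov's theorem (see \cite{CMR}) gives this weak type bound for the boundary values of the Cauchy integral of a measure on $\R$. By splitting $\mu$ and by symmetry, we may assume that $\mu$ is carried by $\im\zeta\ge0$. For $\im t<0$, the function $\zeta\mapsto(t-\zeta)^{-1}$ is bounded and harmonic there. So the integral is unchanged if $\mu$ is swept onto $\R$ by the Poisson kernel. Sweeping does not increase the total variation. Now let $\im t\uparrow0$.
\end{proof}

\begin{lemma}\label{lem:length}
Let $\Psi$ be a non-constant quotient of entire functions bounded by $\exp O(r^\sigma)$, where $\sigma>0$. Then the length of $\{|w|<r;\ \Psi(w)\in\R\}$ is $O(r^{1+\sigma})$.
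\end{lemma}
\begin{proof}
The unit vector field $\nu=\nabla\im\Psi/|\nabla\im\Psi|$ satisfies $|\operatorname{div}\nu|\le|\nabla\arg\Psi'|=|\Psi''/\Psi'|$. On the curve in question, it is the outer normal of $\{\im\Psi<0\}$. Apply the divergence theorem in $\{|w|<r,\ \im\Psi<0\}$, after removing shrinking discs around the poles and critical points. It bounds the length by
\[
2\pi r+\iint_{|w|<r}|\Psi''/\Psi'| .
\]
Now $\Psi'$ is also a quotient of entire functions $F$ bounded by $\exp O(r^\sigma)$. For each of them, the Poisson--Jensen formula gives
\[
|F'(w)/F(w)|\le Kr^{\sigma-1}+\sum_{F(\zeta)=0,\ |\zeta|<2r}\frac2{|w-\zeta|}\qquad(|w|<r).
\]
The sum has $O(r^\sigma)$ terms, and each has integral $O(r)$ over the disc.
\end{proof}

\subsection{Proof of the generic expansion}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(1) By \eqref{eq:regions}, the zeros of $\Delta$ lie in $\Gamma_1\cup\Gamma_2$. If $\Delta$ has a multiple zero in $\Gamma_1$, then $t_1$ is a critical value of $\Psi$. For fixed $t_2$, there are only countably many such values. By Fubini's theorem, all zeros of $\Delta$ are simple for almost every $\alpha$.

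For such $\alpha$, the poles of $R$ have order one, and so $U_\alpha\Pi_\lambda=\lambda\Pi_\lambda$. The matrix $\Delta G_0$ has determinant $X_0\Delta$, so each non-zero residue of $G_0$ has rank one. By Lemma~\ref{lem:cyclic}, the range of $\Pi_\lambda$ is the image of the states supported at $0$, and its elements are determined by their values at $0$. Thus $m(\lambda)=1$.

\smallskip
(2) For each $\alpha$, the function $\Delta$ has countably many zeros. By Fubini's theorem, we can choose $\e_k\in(2^{-k-1},2^{-k})$ such that, for almost every $\alpha$, $\Delta$ has no zero on any circle $|w|=\e_k^{-2}$. We consider only such $\alpha$.

Let $\mathcal R_{n,k}(\alpha)$ be the block of $U_\alpha^n\cE_{\e_k}$ at the origin, where $n\ge1$. By \eqref{eq:contour}, it vanishes for odd $n$. For even $n$, it is the mean of $w^{-n/2}G_0(w)$ over $|w|=\e_k^{-2}$. By \eqref{eq:G0}, it suffices to estimate the means of $w^{-n/2}X_j/\Delta$ for $j=0,1,2$.

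The part of the circle in $\Gamma_0$ contributes at most $3\e_k^n$. For fixed $t_2$, the part in $\Gamma_1$ contributes
\[
\int\frac{d\mu(\zeta)}{t_1-\zeta},
\]
where $\mu$ is the image under $\Psi$ of the measure $w^{-n/2}(X_j/Y_1)\,d\theta/2\pi$ on that part. The measure $\mu$ does not depend on $t_1$, and $\|\mu\|\le4\e_k^n$ by \eqref{eq:regions}. Also $t_1\notin\supp\mu$, since $|\Delta/Y_1|$ is bounded below on the circle. Apply Lemma~\ref{lem:weak}, integrate in $t_2\in(-1,1)$, and treat $\Gamma_2$ in the same way. We obtain
\[
\operatorname{area}\{\alpha;\ \|\mathcal R_{n,k}(\alpha)\|>T\e_k^n\}\le K/T\qquad(T>0),
\]
with an absolute constant $K$. Take $T=k^2$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\|\mathcal R_{n,k}(\alpha)\|\le k^2\e_k^n$ for each $n\ge1$ and all large $k$. In particular, $\mathcal R_{n,k}(\alpha)\to0$.

Now let $\supp\psi\subset[-s,s]$, and let $\chi$ be supported at $x$. Decompose both states by Lemma~\ref{lem:cyclic}. Since $\cE_\e$ commutes with $U_\alpha$,
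\begin{equation}\label{eq:cone}
\langle\chi,U_\alpha^n\cE_{\e_k}\psi\rangle=\sum_{|i|\le|x|}\ \sum_{|j|\le s}\langle\chi_i,U_\alpha^{n+j-i}\cE_{\e_k}\psi_j\rangle .
\end{equation}
If $n>|x|+s$, all exponents on the right are at least one. So the sum tends to zero.

\smallskip
(3) The conjugation in Subsection~\ref{sec:jost} can be chosen independently of $\alpha$ and so that it leaves the coin $C_\alpha$ at $0$ unchanged. Then \eqref{eq:mirror} gives $f=wf_1=b_1/a_1$ and $g=wg_{-1}=d_0/c_0$. By \eqref{eq:growth} and \eqref{eq:envelope}, we may thus take all $X_j$ bounded by $\exp O(r^{1/\gamma})$.

Let $w=\lambda^{-2}\in\Gamma_1$ be a simple zero of $\Delta$. By \eqref{eq:Psi}, $\Psi(w)=t_1$ and $\Delta'(w)=-Y_1(w)\Psi'(w)$. By \eqref{eq:G0} and \eqref{eq:regions}, the block of $\lambda^n\Pi_\lambda$ at the origin has norm at most $K|w|^{-n/2-1}/|\Psi'(w)|$.

Fix $t_2$. If $\Psi$ is constant, there is no such zero. Otherwise, a change of variables gives
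\[
\int_\R\ \sum_{|w|\ge1,\ \Psi(w)=t_1}\frac{|w|^{-n/2-1}}{|\Psi'(w)|}\,dt_1=\int_{\{|w|\ge1,\ \Psi(w)\in\R\}}|w|^{-n/2-1}\,|dw| .
\]
By Lemma~\ref{lem:length}, this is finite for $n>2/\gamma$. The zeros in $\Gamma_2$ are treated likewise. Hence, for almost every $\alpha$, the blocks of $\lambda^n\Pi_\lambda$ at the origin are absolutely summable for all $n>2/\gamma$. Formula \eqref{eq:cone}, with $\Pi_\lambda$ in place of $\cE_{\e_k}$, gives the assertion for general $\psi$ and $x$.
\end{proof}

\end{document}
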